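\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\Int}{\operatorname{Int}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\title{Exact footprints of geodesic circles in persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virk proved that a geodesic circle $\alpha$ on a surface contributes a direct summand to Rips persistent homology, at scales bounded by the width of a neighborhood that deformation contracts onto $\alpha$. We remove the deformation contractions and find the optimal range of scales. We then remove the width. If $\alpha$ is strictly shortest in an arbitrarily thin neighborhood, and no point outside $\alpha$ is within $|\alpha|/2$ of all of $\alpha$, then all but finitely many bars of the circle appear in the ambient barcode with their exact endpoints.

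For generic Riemannian metrics in any dimension we obtain a characterization: all but finitely many bars split off if and only if $\alpha$ has no conjugate points and lies in no ball of radius less than $|\alpha|/2$. When such balls exist, the bars may reappear in shifted dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A barcode can only be interpreted if we know which geometric features produce which bars. The circle is one of the few features whose pattern is fully known. By a theorem of Adamaszek and Adams \cite{AA}, the Rips filtration of a geodesic circle $\alpha$ of length $1$ has one bar in each dimension $2l+1$, namely
$$
(r_l,r_{l+1}],\qquad r_l=\frac{l}{2l+1}.
$$
When $\alpha$ lies in a larger space $X$, these bars may or may not survive. Virk \cite[Theorem 4.5]{Foot} proved that on a geodesic surface they form a direct summand at scales $r\le D$, provided $\alpha$ is $DC(D)$ isolated. This condition asks for two nested annuli whose widths are at least $D$, for deformations of them that never increase any distance, and for the Rips complexes of two auxiliary loops to be homotopy circles. It yields no bar unless $D>1/3$, and only finitely many unless $D\ge1/2$.

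We determine what is actually needed for this conclusion. Lengths are normalized so that $|\alpha|=1$, and we say that $\alpha$ \emph{splits} when its persistent homology is a direct summand of that of $X$ via the inclusion. A \emph{centre} of $\alpha$ is a point of $X\setminus\alpha$ within distance $1/2$ of every point of $\alpha$.

\begin{itemize}
\item \textbf{No width is needed} (Theorem \ref{ThmThin}). Suppose $X$ is a proper geodesic space and $\alpha$ has no centre. Suppose also that $\alpha$ has a strict collar; on a surface it suffices that $\alpha$ is the unique shortest non-contractible loop of some annulus, however thin. Then there is $\eta>0$ such that, for every $l\geq 1$, $\alpha$ splits in dimension $2l+1$ at scales $r\le(l+\eta)/(2l+1)$. Thus each of these bars is born on time, and all but finitely many appear in full.

\item \textbf{A characterization} (Theorem \ref{ThmGeneric}). For a generic metric on a closed manifold, a geodesic circle splits at all scales in all but finitely many dimensions if and only if it has no conjugate points and lies in no ball of radius less than $1/2$.

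\item \textbf{The optimal range in each dimension} (Theorem \ref{ThmRange}). If a loop winding $l$ times around a collar of $\alpha$ needs length $h_l$ to reach the edge of the collar, then $\alpha$ splits in dimension $2l+1$ for $r\le h_l/(2l+3)$. This is optimal for every $l$. In particular, a shortest loop of an annulus has all of its bars in dimensions $\ge2$ if non-contractible loops reaching the edge are at least twice as long, and the factor $2$ is optimal.

\item \textbf{Further footprints} (Theorems \ref{ThmShift} and \ref{ThmEven}). If $\alpha$ has centres, a persistent $k$-dimensional class in their Rips complex produces the bar $(r_l,r_{l+1}]$ in dimension $2l+2+k$ for all large $l$. The two-dimensional footprint of \cite[Theorem 7.1]{Foot} has an analogue in every even dimension.
\end{itemize}

The finitely many exceptions in the first statement and the genericity in the second cannot be removed (Section \ref{SectEx}). For shifted bars we obtain only a lower bound on the multiplicity. We treat open Rips filtrations only.

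Our tool is an explicit cocycle detecting the $(2l+1)$-dimensional bar of the circle. Each simplex in its support carries a loop that winds $l$ times and has length less than $l+\frac1{2l+3}$. The excess length tends to zero as $l$ grows, so in high dimensions these simplices stay close to $\alpha$ throughout the life of the bar.

\textbf{Related work}: Besides \cite{Foot}, the closest result is that of \cite{Contr}: all bars of $\alpha$ appear if there is a $1$-Lipschitz retraction of the whole of $X$ onto $\alpha$. Such retractions exist for shortest loops in metric graphs \cite{Contr} and for shortest homology bases of planar graphs \cite{Zhao}, but never for contractible loops. Our framework contains both \cite[Theorem 4.5]{Foot} and, for circles in dimensions $\geq 2$, the result of \cite{Contr}; see Remark \ref{RemVirk}. One-dimensional persistence is described in \cite{OneDim}. In \cite{Sel}, circles with thin neighborhoods are detected in dimensions one and two after passing to selective Rips complexes. The local winding number used there is our cochain $T_1$. M\'emoli and Wang \cite{MW} show that the Rips filtration can change only at critical values of the diameter, and that criticality alone is not sufficient. The stratification by clusters in Section \ref{SectCocycle} is due to Moy \cite{Moy}; see also Katz \cite{Katz}. Our cochains are modeled on Moy's cells. The complex of centres is akin to a descending link in the sense of \cite{Zar}.

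After the preliminaries in Section \ref{SectPre}, we construct the cocycle in Section \ref{SectCocycle} and turn it into a detection framework in Section \ref{SectFrame}. Section \ref{SectCollar} gives the range of scales, Section \ref{SectThin} treats thin collars, and Section \ref{SectEven} treats even dimensions. Section \ref{SectRiem} contains the Riemannian characterization, and Section \ref{SectEx} the examples.

\section{Preliminaries}\label{SectPre}

Let $(X,d)$ be a metric space. We write $N(A,\mu)$ for the open $\mu$-neighborhood of $A$ and $|\gamma|$ for the length of a path. A \textbf{geodesic} is a path whose length is the distance between its endpoints, and $X$ is \textbf{geodesic} if any two points are joined by one. It is \textbf{proper} if closed balls are compact. A \textbf{geodesic circle} is an isometrically embedded circle with its length metric. It is \textbf{convex} if it contains every geodesic between two of its points.

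Throughout, $\alpha\subset X$ is a geodesic circle of length $1$, identified with $\RR/\ZZ$. For other lengths, all scales are multiplied by $|\alpha|$.

The simplices of the \textbf{Rips complex} $\Rips(X,r)$ are the finite subsets of diameter less than $r$.

\begin{Thm}[{\cite{AA}}]\label{ThmAA}
For $l\ge0$ and $r\in(r_l,r_{l+1}]$ we have $\Rips(\alpha,r)\simeq S^{2l+1}$, and the inclusions between scales in this interval are homotopy equivalences. For $r\ge1/2$ the complex is contractible.
\end{Thm}

For an Abelian group $A$ and an interval $J$, let $A_J$ be the persistence module equal to $A$ on $J$, with identity bonding maps, and zero elsewhere. For compact $X$ and a field $G$, Rips persistent homology decomposes uniquely into modules $G_J$, its \textbf{bars} (see \cite{CCS} and \cite[Section 2]{Foot}).

\begin{Def}
The circle $\alpha$ \textbf{splits in dimension $k$ up to $D$} if, for each Abelian group $G$, the inclusion-induced map
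$$
\{H_k(\Rips(\alpha,r),G)\}_{r\le D}\to\{H_k(\Rips(X,r),G)\}_{r\le D}
$$
has a left inverse commuting with the bonding maps. It \textbf{splits in dimension $k$} if this holds over all $r>0$.
\end{Def}

The condition is vacuous for even $k\ge2$. For $k=2l+1$ it is vacuous if $D\le r_l$. Splitting up to $r_{l+1}$ implies splitting, since the left inverse extends by zero.

We will also use Hopf's chord theorem.

\begin{Thm}[{\cite{Hopf}}]\label{ThmHopf}
If the endpoints of a path in $\RR^2$ differ by a vector $v$ and $n$ is a positive integer, then two points of the path differ by $v/n$.
\end{Thm}

\section{A cocycle on the circle}\label{SectCocycle}

A simplex $\sigma$ of $\Rips(\alpha,1/2)$ is disjoint from its antipodal set $\sigma+\frac12$. The \textbf{clusters} of $\sigma$ are its non-empty intersections with the components of $\alpha\setminus(\sigma+\frac12)$. The next lemma is essentially in \cite[Section 3]{Moy}.

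\begin{Lem}\label{LemRank}
The number of clusters of $\sigma$ is odd, say $2j+1$. We call $j$ the \textbf{rank} of $\sigma$.
\begin{enumerate}
\item A face of $\sigma$ has rank at most $j$. Equality holds exactly when it meets every cluster of $\sigma$, and its clusters are then the intersections with those of $\sigma$.
\item Let $j\ge1$ and choose $x_0,\dots,x_{2j}$ in cyclic order, one from each cluster, with indices modulo $2j+1$. Then the positive arc from $x_i$ to $x_{i+j}$ is shorter than $1/2$, and $\sum_i d(x_i,x_{i+j})=j$. In particular $\diam\sigma\ge r_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
If there are $n$ clusters, then blocks of points of $\sigma$ and of $\sigma+\frac12$ alternate in a cyclic sequence of length $2n$. The half-turn shifts this sequence by $n$ places and exchanges the two kinds of blocks, so $n$ is odd. Passing to a face can only delete or merge clusters. If the face meets every cluster then every block survives. This proves (1). In (2), the antipode of $x_i$ lies between $x_{i+j}$ and $x_{i+j+1}$, and the $2j+1$ arcs cover the circle $j$ times.
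\end{proof}

For $l\ge0$ we define a $2l$-cochain $T_l$ and a real $(2l+1)$-cochain $\omega_l$ on $\Rips(\alpha,1/2)$. Both vanish on simplices of rank less than $l$. On a $2l$-simplex of rank $l$, oriented by the cyclic order, put $T_l=1$. This orientation is well defined because the number of vertices is odd. A $(2l+1)$-simplex of rank $l$ has exactly one two-point cluster $\{x,y\}$, where $x$ precedes $y$ in the arc containing that cluster. List the vertices in cyclic order and put
$$
\omega_l[x,y,x_1,\dots,x_{2l}]=\text{the length of the positive arc from $x$ to $y$}.
$$

\begin{Prop}\label{PropCocycle}
Let $l\ge0$.
\begin{enumerate}
\item $\delta\omega_l=(-1)^lT_{l+1}$.
\item On $\Rips(\alpha,r_{l+1})$, $\omega_l$ is cohomologous over $\RR$ to an integral cocycle $\varphi_l$ that vanishes on simplices of rank less than $l$.
\item For $r\in(r_l,r_{l+1}]$, evaluation of $\varphi_l$ is an isomorphism $H_{2l+1}(\Rips(\alpha,r),\ZZ)\to\ZZ$.
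\end{enumerate}
\end{Prop}

\begin{proof}
Let $\tau$ be a simplex of rank $l$ and of any dimension. Lift to $\RR$ each of the arcs containing its clusters, and denote the lifted vertices by $\tilde x$. On the $2l$-faces $P$ of $\tau$ put $g_\tau(P)=T_l(P)\sum_{x\in P}\tilde x$. Then
\begin{equation}\label{EqLocal}
\omega_l=\delta g_\tau\quad\text{on the faces of }\tau .
\end{equation}
Indeed, both sides vanish on faces of rank less than $l$. If $[x,y,x_1,\dots,x_{2l}]$ has rank $l$, its only $2l$-faces of rank $l$ are those omitting $x$ or $y$, so $\delta g_\tau$ takes the value $\tilde y-\tilde x$.

(1) By \eqref{EqLocal}, $\delta\omega_l$ vanishes on simplices of rank at most $l$. Let $[x_0,\dots,x_{2l+2}]$ have rank $l+1$ and be cyclically ordered. Its boundary is $\sum_i[x_{i+1},\dots,x_{i+2l+2}]$. The face omitting $x_i$ has rank $l$, with two-point cluster $\{x_{i+l+1},x_{i+l+2}\}$. Moving this pair to the front by a cyclic shift has sign $(-1)^l$. The lengths of the corresponding arcs add up to $1$.

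(2) Simplices of $\Rips(\alpha,r_{l+1})$ have rank at most $l$, so $\omega_l$ is a cocycle there. Put $g(P)=T_l(P)\sum_{x\in P}\hat x$, where $\hat x\in[0,1)$ represents $x$, and let $\varphi_l=\omega_l-\delta g$. It vanishes on simplices of rank less than $l$. On a simplex $\tau$ of rank $l$ it equals $\delta(g_\tau-g)$, which is integral.

(3) Take $4l+4$ evenly spaced points. Non-antipodal pairs are at distance at most $\frac{2l+1}{4l+4}<r_{l+1}$, so in $\Rips(\alpha,r_{l+1})$ the points span the boundary of a cross-polytope in $\RR^{2l+2}$. Let $z$ be its fundamental cycle. Rotation by one step acts by $e_1\mapsto e_2\mapsto\dots\mapsto e_{2l+2}\mapsto-e_1$. This map has determinant $1$, so it preserves $z$. It also preserves $\omega_l$.

A facet contains one point of each antipodal pair. It has rank $l$ precisely when it contains exactly one pair of adjacent points, and it is then determined by that pair. Hence there are $4l+4$ such facets, they are rotations of one another, and each contributes $\pm\frac1{4l+4}$ to $\omega_l(z)$ with the same sign. Thus $\varphi_l(z)=\pm1$, and Theorem \ref{ThmAA} completes the proof.
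\end{proof}

\section{A general framework for footprint detection}\label{SectFrame}

We use augmented chains, so that $\tilde H_{-1}(\emptyset,G)=G$.

\begin{Thm}\label{ThmFrame}
Let $X$ be a metric space, $\alpha\subset V\subset X$, $l\ge1$ and $r_l<D\le r_{l+1}$. Put $J=(r_l,D]$. Suppose that:
\begin{enumerate}
\item $\psi$ is an integral $(2l+1)$-cocycle on $\Rips(V,D)$ which vanishes on $\Rips(V,r_l)$ and is cohomologous to $\varphi_l$ on $\Rips(\alpha,D)$;
\item $W\subset X\setminus V$ contains every $x\notin V$ such that $\diam(\sigma\cup\{x\})<D$ for some $\sigma$ with $\psi(\sigma)\ne0$;
\item $L$ is a possibly empty subcomplex of $\Rips(W,r_l)$ whose vertices are within $r_l$ of every point of $\alpha$.
\end{enumerate}
Then for each $k\ge-1$ and each Abelian group $G$ there are morphisms
$$
\tilde H_k(L,G)_J\to\{H_{2l+2+k}(\Rips(X,r),G)\}_{r\le D}\to\tilde H_k(\Rips(W,D),G)_J
$$
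whose composition is induced by the inclusion of $L$. If $D=r_{l+1}$, they extend to all $r>0$. In particular, if $W=\emptyset$ then $\alpha$ splits in dimension $2l+1$ up to $D$.
\end{Thm}

\begin{proof}
For $r\in J$ choose an integral cycle $z_r$ in $\Rips(\alpha,r)$ with $\varphi_l(z_r)=1$. Its class is unique by Proposition \ref{PropCocycle}. By (3), the join $\Rips(\alpha,r)*L$ lies in $\Rips(X,r)$. The first morphism is $[y]\mapsto[z_r*y]$.

Write an oriented simplex of $\Rips(X,D)$ as $\sigma*\tau$, with $\sigma\subset V$ and $\tau\subset X\setminus V$ possibly empty. Define $\Phi(\sigma*\tau)=\psi(\sigma)\tau$, where $\psi$ is zero in dimensions other than $2l+1$. By (2), $\Phi$ takes values in the augmented chains of $\Rips(W,D)$. It is a chain map, because
$$
\Phi\partial(\sigma*\tau)=\psi(\partial\sigma)\tau+(-1)^{\dim\sigma+1}\psi(\sigma)\partial\tau=\psi(\sigma)\partial\tau .
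$$
It vanishes on $\Rips(X,r_l)$ by (1), and therefore induces the second morphism. Finally, $\Phi(z_r*y)=y$.

If $D=r_{l+1}$, both morphisms extend by zero, since $z_r$ bounds in $\Rips(\alpha,r')$ for $r'>r_{l+1}$. The last assertion is the case $L=\emptyset$, $k=-1$.
\end{proof}

\begin{Rem}\label{RemVirk}
If $\rho\colon X\to\alpha$ is a $1$-Lipschitz retraction, as in \cite{Contr}, take $V=X$ and $\psi=\rho^*\varphi_l$.

If $\alpha$ is $DC(D)$ isolated with annuli $N_1\subset N_2$, as in \cite[Definition 4.1]{Foot}, decrease $D$ to $r_{l+1}$ if necessary and take $V=N_2$. The deformation contractions end in a $1$-Lipschitz retraction $\rho\colon V\to\alpha$. For $r<D$ the complex $B_r=\Rips(N_2\setminus\Int N_1,r)$ has the homology of two circles \cite[Proposition 4.4]{Foot}. It follows that $H^{2l+1}(B_D,B_{r_l};\ZZ)=0$. So on $B_D$ we have $\rho^*\varphi_l=\delta b$, with $b$ vanishing on $B_{r_l}$. Extend $b$ by zero and put $\psi=\rho^*\varphi_l-\delta b$. Every simplex in the support of $\psi$ meets $N_1$, and $N(N_1,D)\subset V$, so we may take $W=\emptyset$. This recovers \cite[Theorem 4.5]{Foot}.
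\end{Rem}

\section{Collars and the range of a footprint}\label{SectCollar}

From now on $X$ is a geodesic space.

\begin{Def}
A \textbf{collar} of $\alpha$ is an open set $U\supset\alpha$ with a retraction $\rho\colon U\to\alpha$ such that $d(\rho(x),\rho(y))\le|\gamma|$ for every path $\gamma$ in $U$ from $x$ to $y$. The \textbf{degree} of a loop $\gamma$ in $U$ is the degree of $\rho\circ\gamma$. The \textbf{heights} of the collar are
$$
h_l=\inf\{|\gamma|+2d(\gamma,X\setminus U)\ :\ \gamma\text{ a loop of degree $l$ in }U\}.
$$
\end{Def}

Fix a collar, $l\ge1$ and $D\in(r_l,r_{l+1}]$. Call a set $V$ with $\alpha\subset V\subset U$ \textbf{admissible} if all geodesics shorter than $D$ with endpoints in $V$ lie in $U$. Then $\rho$ maps $\Rips(V,r)$ simplicially to $\Rips(\alpha,r)$ for all $r\le D$. Put
$$
W_l(V,D)=\{x\notin V:\ \diam(\sigma\cup\{x\})<D\text{ for a finite }\sigma\subset V\text{ with $\rho(\sigma)$ of rank }l\}.
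$$
By Lemma \ref{LemRank} and Proposition \ref{PropCocycle}, conditions (1) and (2) of Theorem \ref{ThmFrame} hold for $\psi=\rho^*\varphi_l$ and any $W$ with $W_l(V,D)\subset W\subset X\setminus V$.

\begin{Lem}\label{LemLoop}
Let $\sigma\subset U$ be a finite set of diameter less than $D$ whose points are pairwise joined by geodesics in $U$. Suppose $\rho(\sigma)$ has rank $l$, and let $x_0,\dots,x_{2l}\in\sigma$ be mapped to its distinct clusters. Then these points lie on a loop in $U$ of degree $l$ and of length less than $(2l+1)D$.
\end{Lem}

\begin{proof}
Number the points according to the cyclic order of their images, and join each $x_i$ to $x_{i+l}$ by a geodesic in $U$. Since $l$ and $2l+1$ are coprime, these geodesics form a single loop. The image of each under $\rho$ has length less than $1/2$, so it is homotopic rel endpoints to the shorter arc. The degree is $l$ by Lemma \ref{LemRank}(2).
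\end{proof}

\begin{Thm}\label{ThmRange}
Let $(U,\rho)$ be a collar of $\alpha$, let $l\ge1$ and $D>0$. Suppose each loop in $U$ of degree $l$ and of length less than $(2l+1)D$ is at distance at least $D$ from $X\setminus U$. Then $\alpha$ splits in dimension $2l+1$ up to $D$.

In particular, $\alpha$ splits in dimension $2l+1$ up to $h_l/(2l+3)$, and it splits at all scales if $h_l\ge l+1$.
\end{Thm}

\begin{proof}
The hypothesis persists when $D$ decreases, so we may assume $r_l<D\le r_{l+1}$. Let $V=\{x:d(x,X\setminus U)\ge D\}$. Applying the hypothesis to the $l$-fold iterate of $\alpha$ gives $\alpha\subset V$. Any geodesic shorter than $D$ with at least one endpoint in $V$ lies in $U$, so $V$ is admissible.

Suppose $\sigma\subset V$, $\rho(\sigma)$ has rank $l$, and $\diam(\sigma\cup\{x\})<D$. The points of $\sigma\cup\{x\}$ are pairwise joined by geodesics in $U$. Hence $\rho(\sigma\cup\{x\})$ has diameter less than $r_{l+1}$, and it has rank exactly $l$ by Lemma \ref{LemRank}. Apply Lemma \ref{LemLoop}, choosing $x$ to represent its cluster. The hypothesis then gives $x\in V$. So $W_l(V,D)=\emptyset$, and Theorem \ref{ThmFrame} applies.

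If $(2l+3)D\le h_l$, a loop $\gamma$ of degree $l$ with $|\gamma|<(2l+1)D$ satisfies $2d(\gamma,X\setminus U)\ge h_l-|\gamma|>2D$. This proves the second part.
\end{proof}

On surfaces collars come for free. By an \textbf{annulus} we mean an open subset of $X$ homeomorphic to the product of $S^1$ and an interval. The next lemma is a metric version of Hedlund's classical argument \cite{Hed}, followed by the construction of a Busemann function.

\begin{Lem}\label{LemAnnulus}
Let $\alpha$ be a shortest non-contractible loop of an annulus $U$.
\begin{enumerate}
\item If $\gamma$ is a loop in $U$ of winding number $n\ne0$ and $x\in\gamma$, then there is a loop $\gamma'\subset\gamma$ through $x$ of winding number $\pm1$ with $|\gamma|\ge|\gamma'|+|n|-1$.
\item $U$ is a collar of $\alpha$, the degree being the winding number.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) It suffices to treat loops of finite length, and we induct on the integer part of $|\gamma|$. Non-contractible loops have length at least $1$, and there is nothing to prove if $|n|=1$. Otherwise lift $\gamma$ to the universal cover, a planar strip with deck translation $(1,0)$. By Theorem \ref{ThmHopf}, two points of the lift differ by $(1,0)$. Thus $\gamma$ decomposes into a loop $\gamma_1$ of winding number $\pm1$ and a loop $\gamma_2$ whose winding number has absolute value at least $|n|-1$. As $|\gamma_1|\ge1$, the inductive hypothesis applies to $\gamma_2$. If $x\in\gamma_2$, it provides $\gamma'$. If $x\in\gamma_1$, it gives $|\gamma_2|\ge|n|-1$, and we take $\gamma'=\gamma_1$.

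(2) By (1), every loop of winding number $n$ has length at least $|n|$. So $\alpha$ has winding number $1$ for a suitable orientation. Let $\tilde d$ be the length metric of the universal cover and let $\tilde\alpha$ be the lift of $\alpha$, parametrized by $\RR$. A path from $\tilde\alpha(s)$ to $\tilde\alpha(t)$, $s<t$, can be continued along $\tilde\alpha$ to $\tilde\alpha(s+n)$ for a large integer $n$. The total length is at least $n$, so $\tilde d(\tilde\alpha(s),\tilde\alpha(t))=t-s$. Consequently
$$
u(x)=\inf_{t\in\RR}\big(t+\tilde d(\tilde\alpha(t),x)\big)
$$
is finite and $1$-Lipschitz, satisfies $u(\tilde\alpha(t))=t$, and increases by $1$ under the deck translation. It descends to the required retraction.
\end{proof}

\begin{Cor}\label{CorTwo}
Let $\alpha$ be a shortest non-contractible loop of an annulus. Then $\alpha$ splits up to $h_1/5$ in every dimension $k\ge2$. If $h_1\ge2$, it splits at all scales in every dimension $k\ge2$.
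\end{Cor}

\begin{proof}
Apply Lemma \ref{LemAnnulus}(1) at a point of $\gamma$ closest to $X\setminus U$ to get $h_l\ge h_1+l-1$. If $h_1\ge2$, Theorem \ref{ThmRange} applies for all $l$. If $h_1<2$, then $h_1/5<r_2$, so only the case $l=1$ is needed.
\end{proof}

\section{Thin collars}\label{SectThin}

In this section $X$ is a proper geodesic space.

\begin{Def}
A collar is \textbf{strict} if for each $\mu>0$ there is $\eta>0$ such that every loop in it of degree $n\ge1$, not contained in $N(\alpha,\mu)$, has length at least $n+\eta$. Put $e(x)=\max_{a\in\alpha}d(x,a)$. A \textbf{centre} of $\alpha$ is a point $x\notin\alpha$ with $e(x)\le1/2$.
\end{Def}

\begin{Lem}\label{LemStrict}
\begin{enumerate}
\item If $\alpha$ is the unique shortest non-contractible loop of an annulus, then it has a strict collar.
\item If $\alpha$ has no centre, then it is convex.
\item If $\alpha$ is convex and $U$ is a strict collar, then for all small $\mu>0$ every geodesic with endpoints in $\overline{N(\alpha,\mu)}$ lies in $U$, and $\overline{N(\alpha,\mu)}$ contains no centre.
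\end{enumerate}
\end{Lem}

\begin{proof}
(1) Restrict the collar of Lemma \ref{LemAnnulus} to a neighborhood with compact closure in the annulus. If it is not strict, Lemma \ref{LemAnnulus}(1) gives loops of winding number $\pm1$ whose lengths tend to $1$ and which leave a fixed $N(\alpha,\mu)$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a shortest non-contractible loop other than $\alpha$.

(2) If $x$ lies on a geodesic between $a,b\in\alpha$, then for every $c\in\alpha$
$$
2d(x,c)\le d(a,b)+d(a,c)+d(b,c)\le1 .
$$
So $x$ is a centre or lies on $\alpha$.

(3) The first claim follows from convexity and the Arzel\`a--Ascoli theorem. Suppose $x\in\overline{N(\alpha,\mu)}$ is a centre. Join $x$ by geodesics to $m$ evenly spaced points of $\alpha$. Together with the arcs between these points, they form $m$ loops in $U$ through $x$, each of length at most $1+1/m$. Their degrees add up to $1$, so one has positive degree. For large $m$ this contradicts strictness.
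\end{proof}

Assume that $\alpha$ is convex and has a strict collar $(U,\rho)$. Fix $V=N(\alpha,\mu)$ as in (3). It is admissible for all $l$ and $D$. Define
$$
C_s=\{x\notin V:e(x)<s\},\qquad L_s=\Rips(C_s,s).
$$
By (3) and compactness, two choices of $\mu$ give the same $L_s$ for all $s$ close to $1/2$. The point of the next proposition is that $\eta$ does not depend on $l$.

\begin{Prop}\label{PropConfine}
For each $\eps>0$ there is $\eta>0$ such that
$$
W_l(V,D_l)\subset C_{1/2+\eps}\quad\text{for all }l\ge1,\qquad\text{where } D_l=\min\Big\{r_{l+1},\frac{l+\eta}{2l+1}\Big\}.
$$
Moreover $D_l=r_{l+1}$ whenever $2l+3\ge1/\eta$.
\end{Prop}

\begin{proof}
Choose $\eta\le\eps$ from the definition of strictness for the neighborhood $N(\alpha,\eps/4)$, and write $D=D_l$. Let $x\in W_l(V,D)$, with $\sigma$ as in the definition of that set. Choose $x_0,\dots,x_{2l}\in\sigma$ whose images $y_i=\rho(x_i)$ represent the clusters in cyclic order. By Lemma \ref{LemLoop}, the $x_i$ lie on a loop of degree $l$ and of length less than $l+\eta$. Hence $x_i\in N(\alpha,\eps/4)$. A geodesic from $x_i$ to a nearest point of $\alpha$ lies in $U$, so $d(x_i,y_i)<\eps/2$.

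The $2l+1$ numbers $d(y_i,y_{i+l})$ are less than $D$ and add up to $l$. So any two of them add up to more than $l-(2l-1)D\ge2D-\eta$. The arc from $y_i$ to $y_{i+1}$ is the complement of the two arcs from $y_{i+1}$ to $y_{i+1+l}$ and from $y_{i+1+l}$ to $y_i$. Its length is therefore less than $1-2D+\eta$. Thus each $a\in\alpha$ is within $\frac12-D+\frac\eta2$ of some $y_i$, and
$$
d(x,a)\le d(x,x_i)+d(x_i,y_i)+d(y_i,a)<D+\frac\eps2+\Big(\frac12-D+\frac\eta2\Big)\le\frac12+\eps .
$$
The last assertion follows from $(2l+1)r_{l+1}=l+\frac1{2l+3}$.
\end{proof}

\begin{Thm}[Footprints of circles with thin collars]\label{ThmThin}
Let $X$ be a proper geodesic space, and let $\alpha$ have a strict collar and no centre. Then there is $\eta>0$ such that, for every $l\ge1$, $\alpha$ splits in dimension $2l+1$ up to $\frac{l+\eta}{2l+1}$. In particular, $\alpha$ splits at all scales in all but finitely many dimensions.
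\end{Thm}

\begin{proof}
By Lemma \ref{LemStrict}(2), $\alpha$ is convex. The proper function $e$ exceeds $1/2$ on the closed set $X\setminus V$, so $C_{1/2+\eps}=\emptyset$ for some $\eps>0$. Proposition \ref{PropConfine} gives $W_l(V,D_l)=\emptyset$, and Theorem \ref{ThmFrame} applies.
\end{proof}

If centres exist, their topology shifts the footprint.

\begin{Thm}[Shifted footprints]\label{ThmShift}
Let $X$ be a proper geodesic space, and let $\alpha$ be convex with a strict collar. Let $G$ be a field and $0<\eps<1/2$. There is $l_0$ with the following property. If $k\ge-1$ and
$$
\tilde H_k(L_{1/2-\eps},G)\to\tilde H_k(L_{1/2+\eps},G)
$$
has rank at least $m$, then $(G^m)_{(r_l,r_{l+1}]}$ is a direct summand of $\{H_{2l+2+k}(\Rips(X,r),G)\}_{r>0}$ for all $l\ge l_0$.
\end{Thm}

\begin{proof}
Take $l_0$ so large that $D_l=r_{l+1}$ and $r_l\ge1/2-\eps$ for $l\ge l_0$. Theorem \ref{ThmFrame} applies with $W=C_{1/2+\eps}$ and $L=L_{1/2-\eps}$. Since $\Rips(W,D_l)\subset L_{1/2+\eps}$, the composition in that theorem has rank at least $m$. Restrict it to an $m$-dimensional subspace on which it is injective, and compose with a left inverse.
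\end{proof}

\section{Even-dimensional footprints}\label{SectEven}

If a bar of $\alpha$ dies early in $X$, the chain that kills it in $\alpha$ creates a new class.

\begin{Thm}\label{ThmEven}
Let $l\ge1$ and $D\in(r_l,r_{l+1}]$. Suppose that the hypothesis of Theorem \ref{ThmRange} holds for $D$, or that $D=D_l$ in the setting of Theorem \ref{ThmThin}. Let $G$ be $\ZZ$ or a field. If
$$
H_{2l-1}(\Rips(\alpha,r_l),G)\to H_{2l-1}(\Rips(X,r_l),G)
$$
is zero, then $G_{(r_l,D]}$ is a direct summand of $\{H_{2l}(\Rips(X,r),G)\}_{r\le D}$.
\end{Thm}

\begin{proof}
In both settings we found an admissible $V$ with $W_l(V,D)=\emptyset$. By Proposition \ref{PropCocycle}(1), $\rho^*T_l$ is a cocycle on $\Rips(V,D)$. A simplex of $\Rips(X,D)$ with a face in its support lies in $V$. So its extension by zero is a cocycle $\Theta$ on $\Rips(X,D)$, and $\Theta$ vanishes on $\Rips(X,r_l)$.

Let $z$ be an integral cycle in $\Rips(\alpha,r_l)$ with $\omega_{l-1}(z)=1$. With coefficients in $G$ we have $z=\partial c$ in $\Rips(X,r_l)$. For $r\in(r_l,D]$ we also have $z=\partial c_r$ for an integral chain $c_r$ in $\Rips(\alpha,r)$. Since $H_{2l}(\Rips(\alpha,r),\ZZ)=0$, the classes $Q_r=[c_r-c]$ are preserved by the bonding maps. Moreover
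$$
\Theta(Q_r)=T_l(c_r)=(-1)^{l-1}\omega_{l-1}(z)=(-1)^{l-1}.
$$
Thus $(-1)^{l-1}\Theta$ is a retraction onto the submodule generated by the $Q_r$.
\end{proof}

For $l=1$ the map in the hypothesis is zero whenever $\alpha$ is homologous to a $G$-combination of shorter loops \cite{OneDim}. For such circles we obtain the two-dimensional footprint of \cite{Foot} without deformation contractions.

\section{Riemannian manifolds}\label{SectRiem}

Let $X$ be a complete Riemannian manifold of dimension at least $2$. Then $\alpha$ is a smooth closed geodesic, which we also regard as a periodic curve $\RR\to X$. Let $R$ be the curvature operator on its normal bundle, so that the Jacobi equation is $Z''+RZ=0$. The index form is
$$
I(Z)=\int |Z'|^2-\langle RZ,Z\rangle .
$$
The curve $\RR\to X$ has \textbf{no conjugate points} exactly when $I(Z)\ge0$ for all compactly supported normal fields $Z$ along it. We call $\alpha$ \textbf{strictly stable} if $I(Z)\ge c\int|Z|^2$ for all such $Z$ and some $c>0$. This holds, for instance, if the sectional curvature along $\alpha$ is negative.

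\begin{Lem}\label{LemRiccati}
The circle $\alpha$ is strictly stable if and only if there is a periodic field $S$ of symmetric operators on its normal bundle with $S'+S^2+R<0$. In this case $\alpha$ has a strict collar.
\end{Lem}

\begin{proof}
Such an $S$ gives strict stability, by the identity
$$
I(Z)=\int|Z'-SZ|^2-\langle(S'+S^2+R)Z,Z\rangle .
$$
For the converse we use Green's construction \cite{Green}. The equation $Z''+(R+c)Z=0$ has no conjugate points. Let $A_p$ be its matrix solution with $A_p(-p)=0$ and $A_p'(-p)=\mathrm{Id}$. Then $S_p=A_p'A_p^{-1}$ is symmetric and solves $S'+S^2+R+c=0$ on $(-p,\infty)$. The number $\langle S_p(t)v,v\rangle$ is the minimum of $I(Z)-c\int|Z|^2$ over fields on $[-p,t]$ with end values $0$ and $v$. It decreases in $p$. It is bounded below, locally uniformly in $t$, as one sees by continuing the field linearly to zero on $[t,t+1]$. So $S_p$ converges to a solution $S$ on $\RR$. The shift by one period takes $S_p$ to $S_{p\pm1}$, so $S$ is periodic.

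In Fermi coordinates $(t,y)$ on a thin tube around $\alpha$ we have $g^{tt}=1+\langle Ry,y\rangle+O(|y|^3)$, $g^{ti}=O(|y|^2)$ and $g^{ij}=\delta_{ij}+O(|y|^2)$. Define $\rho(t,y)=t+\frac12\langle S(t)y,y\rangle\in\RR/\ZZ$. Then
$$
|d\rho|^2=1+\langle(S'+S^2+R)y,y\rangle+O(|y|^3)=1-c|y|^2+O(|y|^3).
$$
On a thinner tube $|d\rho|\le1-c|y|^2/4$, so this tube is a collar. A loop $\gamma$ in it of degree $n\ge1$ satisfies $|\gamma|-n\ge\frac c4\int_\gamma|y|^2$. If $\gamma$ leaves $N(\alpha,\mu)$, where $\mu\le1$, then $|y|\ge\mu/2$ on a subpath of length $\mu/2$. Hence $|\gamma|\ge n+c\mu^3/32$.
\end{proof}

So Theorem \ref{ThmThin} applies to every strictly stable circle with $e>1/2$ off $\alpha$. The non-strict forms of these two conditions are necessary.

\begin{Prop}\label{PropNec}
Suppose $\alpha$ has conjugate points or $\min e<1/2$. Then for all large $l$ there is no $D>r_l$ such that $\alpha$ splits in dimension $2l+1$ up to $D$.
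\end{Prop}

\begin{proof}
If $e(x)<1/2$ and $r_l\ge e(x)$, then $x$ cones off $\Rips(\alpha,r)$ in $\Rips(X,r)$ for all $r>r_l$.

Now assume that $\alpha$ has conjugate points. We will show that its class comes from scale $r_l$ in $X$. There is a compactly supported normal field with $I<0$. For large $l$, two of its integer translates have disjoint supports on the $l$-fold cover $\RR/l\ZZ$ of $\alpha$. So $I$ is negative definite on a two-dimensional space of fields on that cover. Fix such an $l$.

\emph{Step 1: a normal field.} Let $\nu_\theta$ be the normal space at $\theta\in\RR/\ZZ$. Arcs of length $1/2$ minimize, so shorter arcs contain no conjugate or cut points. For $v\in\nu_\theta$ and $v'\in\nu_{\theta+r_l}$, let $q_\theta(v,v')$ be the index form of the Jacobi field on $[\theta,\theta+r_l]$ with end values $v,v'$. It is the minimum of $I$ for these end values.

Each orbit $P$ of the rotation by $r_l$ is a regular $(2l+1)$-gon. On $\bigoplus_{\theta\in P}\nu_\theta$ consider the quadratic form
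$$
Q_P(v)=\sum_{\theta\in P}q_\theta(v_\theta,v_{\theta+r_l}).
$$
Evaluating a field $Z$ on $\RR/l\ZZ$ at $\theta,\theta+r_l,\dots,\theta+2lr_l$ gives a vector $v$ with $Q_P(v)\le I(Z)$. Hence $Q_P$ has index at least $2$, and $\{Q_P<0\}$ is non-empty and path connected.

These sets form an open subset of a vector bundle over the circle of all orbits $P$. It has a smooth section: choose sections over finitely many short arcs, join the two values at each junction by a path in the fibre, spread this path over a short interval, and smooth the result. Each point of $\alpha$ lies in exactly one orbit, so the section is a smooth normal field $Y$ on $\alpha$. The function $q(\theta)=q_\theta(Y(\theta),Y(\theta+r_l))$ has a negative average $\bar q(\theta)$ over each orbit.

\emph{Step 2: shortening all chords.} The function $u=(\bar q-q)/2$ sums to zero over each orbit. Therefore $\xi(\theta)=\frac1{2l+1}\sum_{i=0}^{2l}i\,u(\theta+ir_l)$ satisfies $\xi(\theta+r_l)-\xi(\theta)=u(\theta)$. Put
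$$
\beta(\theta)=\exp_{\alpha(\theta)}\big(\eps Y(\theta)+\eps^2\xi(\theta)\alpha'(\theta)\big).
$$
By the first and second variation formulas, uniformly in $\theta$,
$$
d(\beta(\theta),\beta(\theta+r_l))=r_l+\eps^2\big(\tfrac12q(\theta)+u(\theta)\big)+O(\eps^3)=r_l+\tfrac12\eps^2\bar q(\theta)+O(\eps^3).
$$
This is less than $r_l$ for small $\eps>0$. As $\eps\to0$ we have $\beta\to\alpha$ in $C^1$. So for small $\eps$ the function $t\mapsto d(\beta(\theta),\beta(\theta+t))$ is less than $r_l$ on $[0,r_l/2]$ and increasing on $[r_l/2,r_l]$. By compactness, $\beta$ induces a simplicial map $\Rips(\alpha,s)\to\Rips(X,r_l)$ for all $s>r_l$ close enough to $r_l$.

\emph{Step 3: conclusion.} Given $r\in(r_l,r_{l+1}]$, choose $\eps$ and then $s$ so that also $s+\max_\theta d(\alpha(\theta),\beta(\theta))<r$. Then $\beta$ and the inclusion are contiguous maps $\Rips(\alpha,s)\to\Rips(X,r)$. By Theorem \ref{ThmAA}, the image of $H_{2l+1}(\Rips(\alpha,r))$ lies in the image of $H_{2l+1}(\Rips(X,r_l))$. A left inverse commuting with the bonding maps would vanish on it, because $H_{2l+1}(\Rips(\alpha,r_l))=0$. This is impossible for any non-zero coefficient group.
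\end{proof}

\begin{Thm}[Characterization]\label{ThmGeneric}
Let $X$ be a closed connected manifold of dimension at least $2$. For a residual set of Riemannian metrics in the $C^\infty$ topology, the following are equivalent for every geodesic circle $\alpha$, of any length.
\begin{enumerate}
\item $\alpha$ splits at all scales in all but finitely many dimensions.
\item For infinitely many $l$, $\alpha$ splits in dimension $2l+1$ up to some $D>r_l|\alpha|$.
\item $\alpha$ has no conjugate points and lies in no ball of radius less than $|\alpha|/2$.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every metric.
\end{Thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ is Proposition \ref{PropNec}.

By the bumpy metric theorem \cite{Abr,Ano}, all closed geodesics are non-degenerate for a residual set of metrics. By the implicit function theorem, a non-degenerate closed geodesic continues, locally uniquely, to nearby metrics. By second countability, countably many such branches $g\mapsto\alpha_i(g)$, defined on open sets $O_i$ of metrics, account for all non-degenerate closed geodesics.

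Let $O_i'\subset O_i$ be the set where $\alpha_i(g)$ is strictly stable. Let $O_i''\subset O_i$ be the set where it lies in a ball of radius less than half its length. Both sets are open, the first by Lemma \ref{LemRiccati}. Their boundaries are therefore nowhere dense. Our residual set consists of the bumpy metrics lying in none of these boundaries.

Let $g$ be such a metric and let the geodesic circle $\alpha=\alpha_i(g)$ satisfy (3). Multiply $g$ by $\exp(\eps f)$, where $f=d(\cdot,\alpha)^2$ near $\alpha$. Then $\alpha$ remains a closed geodesic and $R$ becomes $R-\eps\,\mathrm{Id}$. So $g$ lies in the closure of $O_i'$, and hence in $O_i'$.

Suppose $\alpha$ has a centre $x$. Slightly shrinking the metric in a ball around $x$ disjoint from $\alpha$ strictly decreases all distances from $x$ to $\alpha$. So $g$ lies in the closure of $O_i''$, and hence in $O_i''$, contrary to (3). Thus $\alpha$ is strictly stable and has no centre. Lemma \ref{LemRiccati} and Theorem \ref{ThmThin} give (1).
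\end{proof}

For topologically essential circles the hypotheses can be checked directly.

\begin{Cor}\label{CorSystole}
Let $X$ be a closed orientable surface with a geodesic metric, or a closed Riemannian manifold of negative curvature. Suppose $\alpha$ is not in the normal subgroup of $\pi_1(X)$ generated by the loops of length at most $|\alpha|$ that are not contained in $\alpha$. Then $\alpha$ splits at all scales in all but finitely many dimensions. This applies in particular if $\alpha$ is the unique shortest non-contractible loop of $X$.
\end{Cor}

\begin{proof}
Suppose $x$ is a centre. As in the proof of Lemma \ref{LemStrict}(3), $\alpha$ is freely homotopic to a product of $m$ loops through $x$ of length at most $1+1/m$. One of them lies outside the given normal subgroup. Uniformly close loops in $X$ are homotopic, so the Arzel\`a--Ascoli theorem yields a loop through $x$ of length at most $1$ outside that subgroup. This is a contradiction.

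In negative curvature, Lemma \ref{LemRiccati} gives a strict collar. On a surface, take an annulus with core $\alpha$. A loop in it of winding number $\pm1$ and of length at most $1$ equals $\alpha$ by hypothesis. By Theorem \ref{ThmHopf}, any other non-contractible loop in it contains a strictly shorter loop of winding number $\pm1$, or has winding number $\pm1$ itself, and so is longer than $\alpha$. Lemma \ref{LemStrict}(1) gives a strict collar. Now apply Theorem \ref{ThmThin}.
\end{proof}

\section{Examples}\label{SectEx}

Most of our examples are smooth spheres with a metric $dt^2+f(t)^2d\theta^2$, $\theta\in\RR/\ZZ$, where $f$ is even and $f(0)=1$. The circle $\alpha$ is $\{t=0\}$. We first show that Theorem \ref{ThmRange} is optimal. The case $l=1$ shows the same for both constants in Corollary \ref{CorTwo}.

\begin{Prop}\label{PropSharp}
Let $l\ge1$, $r\in(r_l,r_{l+1}]$ and $0<h<(2l+3)r$. There is a Riemannian $2$-sphere $X$ with a geodesic circle $\alpha$ that is the unique shortest non-contractible loop of an annulus with $h_l\ge h$, such that
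$$
H_{2l+1}(\Rips(\alpha,r),G)\to H_{2l+1}(\Rips(X,r),G)
$$
is zero for every $G$.
\end{Prop}

\begin{proof}
Since $lr/r_l=(2l+1)r$, there are $\lambda\in(1,r/r_l)$ and $w\in(0,r)$ with $l\lambda+2w>h$. Choose $\mu>0$ with $w+2\mu<r$. Put $t_0=1+h$ and let $M$ be large. Let $f$ increase from $1$ to $\lambda$ on $[0,1]$, equal $\lambda$ on $[1,t_0]$, increase to $M$ on $[t_0,t_0+\mu]$, and equal $M$ on $[t_0+\mu,t_0+\mu+w]$. Close the surface with a pole at $t_0+w+2\mu$. Let $U=\{|t|<t_0+\mu+w\}$. Then $\alpha$ is a geodesic circle and is the unique shortest non-contractible loop of $U$.

To bound $h_l$, consider a loop of winding number $l$ in $\overline U$ that meets $\partial U$. If it meets $\{|t|\le1\}$, its length is at least $2h$. If it stays in $\{|t|>t_0+\mu\}$, its length is at least $lM$. Otherwise $f\ge\lambda$ along the loop, and it crosses the band where $f=M$ twice. The Cauchy--Schwarz inequality gives
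$$
\sqrt{dt^2+f^2d\theta^2}\ge\lambda|d\theta|+\sqrt{1-\lambda^2/f^2}\,|dt|,
$$
so its length is at least $l\lambda+2w\sqrt{1-\lambda^2/M^2}$. Thus $h_l\ge h$ for large $M$.

Choose $s\in(r_l,r/\lambda)$. For $t\in[0,t_0]$ the maps $j_t(\theta)=(t,\theta)$ are $\lambda$-Lipschitz and send $\Rips(\alpha,s)$ to $\Rips(X,r)$. Two of them are contiguous if their parameters differ by less than $r-\lambda s$. The map $j_0$ is the inclusion, and the image of $j_{t_0}$ is coned off by the pole. Theorem \ref{ThmAA} completes the proof.
\end{proof}

\begin{Ex}[Exceptional dimensions]
In the sphere just constructed, a point $(t,\theta)$ with $t\ne0$ is at distance more than $1/2$ from $(0,\theta+\frac12)$. So $\alpha$ has no centre and Theorem \ref{ThmThin} applies. On the other hand, the same contiguities kill the class in dimension $2j+1$ at every scale above $\max\{\lambda r_j,w+2\mu\}$. Taking $\lambda$ close to $1$ and $w+2\mu<1/3$, we shorten any prescribed finite number of bars.
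\end{Ex}

\begin{Ex}[Genericity is needed]
Take $f\le1$ everywhere and $f=1$ on $[-1,1]$. Then $\alpha$ satisfies condition (3) of Theorem \ref{ThmGeneric}. But the maps $j_t$ are $1$-Lipschitz all the way to the pole, so the inclusion of $\Rips(\alpha,r)$ is null-homotopic for $r<1/2$. In contrast, a horizontal circle in the flat torus $\RR/\ZZ\times\RR/4\ZZ$ has an isometric neighborhood, and it splits in all dimensions because it is a $1$-Lipschitz retract.
\end{Ex}

\begin{Ex}[A shifted footprint]
Put the poles at $t=\pm0.45$ and let $f>1$ for $0<|t|\le0.44$. Then $\alpha$ is a convex geodesic circle with a strict collar. The poles have $e=0.45$, so the classes of $\alpha$ vanish in $X$ in all high dimensions.

For $0<|t|\le0.3$, the distance from $(t,\theta)$ to $(0,\theta+\frac12)$ is at least $\min\{\sqrt{t^2+1/4},\,0.58\}$. Hence $C_{1/2+\eps}\subset\{|t|>0.3\}$ for small $\eps$. The two poles are vertices of $L_{1/2-\eps}$, and they lie in different components of $L_{1/2+\eps}$. By Theorem \ref{ThmShift} with $k=0$, the barcode of this sphere contains $(r_l,r_{l+1}]$ in the even dimension $2l+2$ for all large $l$.
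\end{Ex}

\begin{Ex}[Hyperbolic surfaces]
A simple closed geodesic of length $\ell$ on a closed orientable hyperbolic surface has an embedded annular neighborhood of radius $w$, where $\sinh w\sinh(\ell/2)=1$ \cite[Theorem 4.1.1]{Bus}. A non-contractible loop in it through a point at distance $t$ from the core has length at least $\ell_t$, where $\sinh(\ell_t/2)=\cosh t\sinh(\ell/2)$. As $\ell_t$ is $2$-Lipschitz in $t$, we get $h_1\ge\ell_w$, and $\sinh(\ell_w/2)=\cosh(\ell/2)$.

If $\sinh(\ell/2)\le1/2$, then $h_1\ge2\ell$, and $w>\ell$ makes the core a geodesic circle. By Corollary \ref{CorTwo}, every simple closed geodesic of length at most $2\log\frac{1+\sqrt5}2$ contributes all of its bars in dimensions at least $3$.
\end{Ex}

\end{document}
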